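\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathscr C}}\def\CD{{\mathscr D}}\def\CE{{\mathscr E}}
\def\CK{{\mathscr K}}\def\CL{{\mathscr L}}\def\CR{{\mathscr R}}
\def\CT{{\mathscr T}}\def\CW{{\mathscr W}}
\def\X{{\mathbb X}}\def\Y{{\mathbb Y}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ps}{\mathrm{Ps}}
\newcommand{\Ply}{\mathrm{Ply}}
\newcommand{\Lift}{\mathrm{Lift}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LCAT}{{}_{\CL}\CAT}
\newcommand{\LCATR}{{}_{\CL}\CAT_{\CR}}
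\newcommand{\LPlyR}{{}_{\CL}\Ply_{\CR}}
\newcommand{\Tmb}{{}_{\CL}\mathrm{Tmb}_{\CR}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Objective Tambara functors without compatibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
\noindent For a compatible pair $(\CL,\CR)$ of protocalibrations of a category, Street identified the parametrized categories in which $\CL$-products distribute over $\CR$-coproducts with the pseudofunctors on a bicategory of polynomials. We remove the compatibility hypothesis and allow the base to be a bicategory. For every pair, these parametrized categories are the exact pseudofunctors on an explicit bicategory of modules. We give a necessary and sufficient condition for exactness to be automatic; when it fails, no other bicategory classifies them. We also determine when the distributive law exists. Over finite $G$-sets, objective $(\CL,\CR)$-Tambara functors are the finite-product-preserving pseudofunctors on a bicategory if and only if $(\CL,\CL\vee\CR)$ is compatible. For a cyclic group of order $p^2$ this holds for 22 of the 25 pairs of indexing categories, of which only 12 are compatible.
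\end{abstract}

\section*{Introduction}

A Tambara functor has restrictions, transfers and norms, together with a formula that rewrites a norm of a transfer as a transfer of a norm \cite{Ta}. In Street's objective version \cite{St}, the restrictions are the substitution functors $\Delta_f$ of a category parametrized by a category $\CE$ with pullbacks. The transfers and norms are adjoints $\Sigma_r\dashv\Delta_r$ and $\Delta_l\dashv\Pi_l$, where $r$ and $l$ range over protocalibrations $\CR$ and $\CL$. Street assumes that the pair is \emph{compatible}: each $l\in\CL$ is powerful (that is, exponentiable) and lies in $\CR$, and $\Pi_l$ preserves $\CR$. He obtains a distributive law between the $\CL$-completion and the $\CR$-cocompletion, identifies polynomials with spans of spans, and deduces a biequivalence
\begin{equation}\label{street}
\Ps(\LPlyR\CE,\Cat)\ \sim\ \LCATR\CE
\end{equation}
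between pseudofunctors on polynomials and distributive parametrized categories \cite[Theorem 5.1, Corollary 5.2]{St}. Objective Tambara functors are the objects on the right which preserve finite products.

When $\CL$ and $\CR$ consist of all morphisms, von Glehn \cite{vG} showed that the distributive law exists just when $\CE$ is locally cartesian closed. In that case Walker \cite{Wa} proved the universal property of the polynomials of Gambino--Kock \cite{GK} for arbitrary target bicategories. Elmanto--Haugseng \cite{EH} proved an $\infty$-categorical universal property for polynomials with cartesian 2-morphisms, relative to two classes of morphisms. The description of polynomials as spans goes back to \cite{St20}, and Buckley--Garner \cite{BG} have recently recast it as a distributive law of double categories. Compatible pairs for a finite group come from Blumberg--Hill \cite{BH} and Chan \cite{Ch}. In these constructions the dependent products $\Pi_lr$ exist and are allowed as indices of sums.

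Our goal is to find what is true without that assumption. Street describes the right side of \eqref{street} as the $\CR$-cocomplete categories parametrized by $\CL$-spans, and that description makes sense for any pair on any bicategory $\CC$. It asks that $\Pi_l\Sigma_rx$ have the universal property of the sum in Tambara's formula, although other sums of that shape need not exist. For example, take the group of order two with all norms and no transfers. Then $N(a+b)$ must be a coproduct of $Na$, $Nb$ and a transfer of $a\bar b$.

For every pair we construct a bicategory $\LPlyR\CC$ and prove that \eqref{street} holds with \emph{exact} pseudofunctors on the left (Theorem~\ref{main}). Any bicategory may replace $\Cat$ as the target. The statement without the word ``exact'' is false in general. It holds precisely when each $\Pi_l\Sigma_r$ satisfies a splitting condition, and otherwise it cannot be repaired by choosing another bicategory. Theorem~\ref{law} determines when the distributive law exists, and recovers Street's theorem as a special case.

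For objective Tambara functors themselves, preservation of finite products does some of the work of exactness. Theorem~\ref{group} gives the exact range for a finite group: they are the finite-product-preserving pseudofunctors on a bicategory if and only if $(\CL,\CL\vee\CR)$ is compatible. In particular $\CR$ is unrestricted when all norms are present.

The method is to replace spans by modules, which compose whether or not bipullbacks exist. Sections~\ref{modules}--\ref{splitsec} therefore treat an arbitrary set of morphisms in an arbitrary bicategory. The calculus of modules is that of Wood \cite{Wo}, and the cocompletion follows the pattern of Kelly \cite[Chapter 5]{Ke}. Recognizing a classifying bicategory by its free objects is a familiar device, used for spans in \cite{CLL}. Our splitting condition is in the spirit of Street's characterization of absolute colimits \cite{St83}.

\section{Modules and parametrized colimits}\label{modules}

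Let $\CD$ be a bicategory, small with respect to some universe, and put $\CAT\CD=\Ps(\CD^{\op},\Cat)$. Coherence constraints are omitted from the notation. We identify $U\in\CD$ with $\CD(-,U)$, and $x\in\X U$ with a morphism $U\to\X$. So $xf$ means $(\X f)x$.

For $\mathbb A,\mathbb B\in\CAT\CD$, a \emph{module} $M:\mathbb A\to\mathbb B$ consists of functors $M_T:(\mathbb BT)^{\op}\times\mathbb AT\to\mathrm{Set}$ for $T\in\CD$, and natural functions
\[
M_T(b,a)\to M_{T'}(bt,at),\qquad m\mapsto mt,
\]
for $t:T'\to T$. These are required to be functorial in $t$ and to satisfy $(a\tau)\cdot mt=mt'\cdot(b\tau)$ for $\tau:t\Ra t'$. Modules and their maps form a bicategory, with composition
\[
(NM)_T(c,a)=\int^{b\in\mathbb BT}N_T(c,b)\times M_T(b,a).
\]
We write $\hom(M,M')$ for the set of module maps. A morphism $f:\mathbb A\to\mathbb B$ gives modules $f_*(b,a)=\mathbb BT(b,fa)$ and $f^*(a,b)=\mathbb BT(fa,b)$. We use the following standard consequences of the Yoneda lemma.
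\begin{itemize}
\item[M1.] The pseudofunctor $f\mapsto f_*$ is locally fully faithful, and $f_*\dashv f^*$.
\item[M2.] Colimits of modules are formed pointwise and are preserved by composition on either side.
\item[M3.] For $a\in\mathbb AT$ and $b\in\mathbb BT$ we have
$M_T(b,a)\cong\hom(b_*,Ma_*)\cong\hom(b_*a^*,M)$.
Every module is the canonical colimit of the modules $b_*a^*$ indexed by its elements.
\end{itemize}

Let $M:V\to U$ be a module between objects of $\CD$, and let $x\in\X U$ and $y\in\X V$. An \emph{$M$-cocone from $x$ to $y$} is a map $\phi:x_*M\to y_*$. Equivalently, it is a compatible family of morphisms $\phi_m:xp\to yq$ indexed by the elements $m\in M_T(p,q)$.

\begin{definition}
A map $N\to N'$ of modules $V\to\X$ is \emph{final} when
\[
\hom(N'g_*,y_*)\to\hom(Ng_*,y_*)
\]
is bijective for all $g:V'\to V$ in $\CD$ and $y\in\X V'$. A \emph{colimit} of $N$ is a final map $N\to c_*$ with $c\in\X V$.

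For any set $\CR$ of morphisms of $\CD$, we say $\X$ is \emph{$\CR$-cocomplete} when $x_*r^*$ has a colimit for every $r:U\to V$ in $\CR$ and $x\in\X U$. A morphism is \emph{$\CR$-cocontinuous} when it preserves these colimits. The resulting locally full sub-bicategory of $\CAT\CD$ is $\CAT_{\CR}\CD$.
\end{definition}

This agrees with \cite[Section 1]{St}, where pointwise left extensions along $r$ are required. Indeed, an $r^*g_*$-cocone is a 2-morphism between the two composites from the comma object $r/g$ to $\X$. So a colimit of $x_*r^*$ is a left extension that survives pasting with the comma squares for representable $g$. It then survives for every $g:\mathbb B\to V$, because 2-morphisms between morphisms out of $\mathbb B$ are compatible families indexed by the generalised objects of $\mathbb B$.

\begin{lemma}\label{fubini}
If $N\to N'$ is final, so is $NM\to N'M$ for every module $M:V'\to V$ between objects of $\CD$.
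\end{lemma}
\begin{proof}
Each $Mg_*$ is a colimit of modules $p_*q^*$. By M2 it suffices to observe that $\hom(Np_*q^*,y_*)\cong\hom(Np_*,(yq)_*)$, naturally in $N$.
\end{proof}

\section{$\CR$-words and $\CR$-cocompletion}\label{words}

Fix any set $\CR$ of morphisms of $\CD$.

\begin{definition}
An \emph{$\CR$-word} is a module isomorphic to a finite composite of modules $f_*$ with $f$ in $\CD$ and $r^*$ with $r\in\CR$. The bicategory $\CW=\mathrm{Wrd}_{\CR}\CD$ has the objects of $\CD$, the words as morphisms, and all module maps as 2-morphisms.
\end{definition}

Let $F\in\CAT\CW$. We use the same letter for its restriction along $(-)_*:\CD\to\CW$. For a word $M:V\to U$ and $x\in FU$, write $x\cdot M=(FM)x$. An element $m\in M_T(p,q)$ is a 2-morphism $p_*\Ra Mq_*$ of $\CW$, so it gives $x\cdot m:xp\to(x\cdot M)q$. These morphisms form a cocone
\[
\kappa^x_M:x_*M\to(x\cdot M)_*.
\]
It is natural in $x$ and $M$, it is preserved by the morphisms of $\CAT\CW$, and
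\begin{equation}\label{kappa}
\kappa^x_{f_*}=1,\qquad \kappa^x_{MM'}=\kappa^{x\cdot M}_{M'}\circ\kappa^x_MM'.
\end{equation}

\begin{definition}
We say $F$ is \emph{exact at $M$} when, for all $x$ and $y$, composition with $\kappa^x_M$ is a bijection $FV(x\cdot M,y)\to\hom(x_*M,y_*)$. It is \emph{exact} when it is exact at every word.
\end{definition}

\begin{lemma}\label{exact}
The following are equivalent: $F$ is exact; $F$ is exact at $r^*g_*$ for all $r\in\CR$ and $g$ in $\CD$; the restriction of $F$ to $\CD$ is $\CR$-cocomplete. Every morphism between exact objects restricts to an $\CR$-cocontinuous one.
\end{lemma}
\begin{proof}
The second condition says that each $\kappa^x_{r^*}$ is final, so it implies the third. Suppose the third holds. A colimit of $x_*r^*$ is in particular a reflection of $x$ along the functor $Fr$. So is $\kappa^x_{r^*}$, since $F(r^*)\dashv F(r_*)$. Hence $\kappa^x_{r^*}$ is final. By \eqref{kappa}, Lemma~\ref{fubini} and induction on words, every $\kappa^x_M$ is final, so $F$ is exact. The last assertion holds because morphisms preserve $\kappa$.
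\end{proof}

For $\X\in\CAT\CD$, let $\widehat\X V$ be the category of those modules $V\to\X$ which are isomorphic to some $x_*M$ with $M$ a word. It is essentially small. Composition with words makes $\widehat\X$ an object of $\CAT\CW$, and $x\mapsto x_*$ defines a fully faithful $\eta:\X\to\widehat\X$ in $\CAT\CD$. A morphism $h:\X\to\Y$ gives $\widehat h:N\mapsto h_*N$. Notice that $\widehat U=\CW(-,U)$.

The object $\widehat\X$ is exact. For, an $M$-cocone from $N$ to $N'$ is a compatible family of maps $Np_*q^*\to N'$ indexed by the elements of $M$, and by M2 and M3 this is a map $NM\to N'$.

\begin{proposition}\label{free}
An object $\Y$ is $\CR$-cocomplete if and only if $\eta:\Y\to\widehat\Y$ has a left adjoint in $\CAT\CD$. For such $\Y$, composition with $\eta$ is an equivalence
\[
\CAT_{\CR}\CD(\widehat\X,\Y)\simeq\CAT\CD(\X,\Y).
\]
The inclusion $\CAT_{\CR}\CD\to\CAT\CD$ is pseudomonadic, with Kock--Z\"oberlein pseudomonad $\widehat{(-)}$.
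\end{proposition}
\begin{proof}
Suppose $\Y$ is $\CR$-cocomplete. If $y_*M\to c_*$ is a colimit then, by Lemma~\ref{fubini}, so are $y_*Mf_*\to(cf)_*$ and $y_*Mr^*\to c_*r^*\to c'_*$, where the last map is a colimit of $c_*r^*$. By induction, every module in $\widehat\Y$ has a colimit, and $\CR$-cocontinuous morphisms preserve these. Colimits are precisely the reflections along $\eta$ which are stable under substitution. So having them is the same as having a left adjoint $\col\dashv\eta$ in $\CAT\CD$. This proves the first sentence.

Given $h:\X\to\Y$, the composite $\col\circ\widehat h$ restricts along $\eta$ to $h$. It is cocontinuous, since $\widehat h$ is so by Lemma~\ref{exact} and $\col$ is a left adjoint. Conversely, take $k:\widehat\X\to\Y$ and $N\in\widehat\X V$. Applying $k$ to the elements $z_*\to Nq_*$ of $N$ gives a map
\[
(k\eta)_*N\to(kN)_*,
\]
natural in $k$ and $N$ and compatible with substitution. For $N=x_*M$ it is the image under $k$ of the colimit $\kappa^{\eta x}_M$. So if $k$ is cocontinuous we obtain $k\cong\col\circ\widehat{k\eta}$, naturally in $k$. This proves the equivalence.

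The multiplication of the induced pseudomonad is $\col\dashv\eta_{\widehat\X}$, with invertible counit, so the pseudomonad is Kock--Z\"oberlein. The pseudo-algebras for such a pseudomonad are the objects whose unit has a left adjoint with invertible counit, and their morphisms are those commuting with the left adjoints \cite{Ko,Ma97}. We have just identified both.
\end{proof}

\begin{theorem}\label{classify}
Restriction is a biequivalence from the full sub-bicategory of exact objects of $\CAT\CW$ to $\CAT_{\CR}\CD$.
\end{theorem}
\begin{proof}
By Lemma~\ref{exact}, $U\mapsto\widehat U$ is a pseudofunctor $\CW\to\CAT_{\CR}\CD$. For $\CR$-cocomplete $\X$, define $\nu\X\in\CAT\CW$ by
\[
(\nu\X)U=\CAT_{\CR}\CD(\widehat U,\X).
\]
By Proposition~\ref{free}, evaluation at $1_U$ is an equivalence $(\nu\X)U\simeq\X U$, pseudonatural in $\X$ and in $U\in\CD$. So $\nu\X$ restricts to $\X$, and is therefore exact. For exact $F$, restriction gives functors
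\[
FU\simeq\CAT\CW(\widehat U,F)\to\CAT_{\CR}\CD(\widehat U,F)=(\nu F)U,
\]
pseudonatural in $F$ and in $U\in\CW$. Their composites with evaluation at $1_U$ are isomorphic to identities, so they are equivalences. Thus $\nu$ is an inverse biequivalence.
\end{proof}

\section{Split words}\label{splitsec}

We now decide when exactness is automatic.

\begin{definition}\label{split}
A word $M:V\to U$ is \emph{split} when there are morphisms $p:T\to U$ and $q:T\to V$ of $\CD$, a word $W:V\to T$, and module maps
\[
\sigma:M\Ra p_*W,\qquad m:p_*\Ra Mq_*,\qquad\varepsilon:q_*W\Ra1_V
\]
such that $M\varepsilon\circ mW\circ\sigma=1_M$.
\end{definition}

For example, $p_*r^*$ is split for $r\in\CR$: take $q=r$ and $W=r^*$ and use a triangle identity. If $M$ is split then so is $f_*M$. A split word is a retract of the module $p_*q^*$, because $\varepsilon$ transposes to $W\Ra q^*$.

\begin{proposition}\label{splitprop}
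A word $M$ is split if and only if every $F\in\CAT\CW$ is exact at $M$.
\end{proposition}
\begin{proof}
Suppose $M$ is split. To an $M$-cocone $\phi$ from $x$ to $y$, assign
\[
\psi=\bigl(x\cdot M\xra{x\cdot\sigma}xp\cdot W\xra{\phi_m\cdot W}yq\cdot W\xra{y\cdot\varepsilon}y\bigr).
\]
If $\phi$ is induced by $\psi_0:x\cdot M\to y$ then $\phi_m=\psi_0q\circ(x\cdot m)$. Naturality of $F\varepsilon$ then gives $\psi=\psi_0\circ\bigl(x\cdot(M\varepsilon\circ mW\circ\sigma)\bigr)=\psi_0$. For arbitrary $\phi$ we have $(\phi_m)_*=\phi q_*\circ x_*m$. So \eqref{kappa} and naturality of $\kappa$ give
\[
\psi_*\circ\kappa^x_M=y_*\varepsilon\circ(\phi_m)_*W\circ x_*\sigma
=\phi\circ x_*(M\varepsilon\circ mW\circ\sigma)=\phi.
\]
Hence $F$ is exact at $M$.

For the converse we construct a test object $F$. The category $FT$ consists of $\CW(T,U)$ and $\CW(T,V)$, as disjoint full subcategories, together with some morphisms from the first to the second. A morphism from $A\in\CW(T,U)$ to $B\in\CW(T,V)$ is a module map $A\Ra MB$ which admits a factorization
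\[
A\overset{\sigma}{\Longrightarrow}p_*W\overset{mW}{\Longrightarrow}Mq_*W\overset{M\varepsilon}{\Longrightarrow}MB
\]
for some element $m:p_*\Ra Mq_*$ of $M$, some word $W$, and some maps $\sigma$ and $\varepsilon:q_*W\Ra B$. These maps are closed under precomposition with $A'\Ra A$, under postcomposition with $M\beta$ for $\beta:B\Ra B'$, and under whiskering on the right by words. So we have an object $F$ of $\CAT\CW$.

Put $x=1_U\in FU$ and $y=1_V\in FV$. Each element $m$ of $M$ is itself a morphism $xp\to yq$, as we see by taking $W=1$, and $\phi_m=m$ defines a cocone. If $F$ is exact at $M$, this cocone is induced by a morphism $\psi:x\cdot M\to y$. That is a map $\psi:M\Ra M$ of the displayed form which fixes every element of $M$. So $\psi=1_M$, and $M$ is split.
\end{proof}

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{itemize}
\item[i.] Restriction is a biequivalence $\CAT\CW\sim\CAT_{\CR}\CD$.
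\item[ii.] Restriction along some identity-on-objects pseudofunctor $\CD\to\CK$ is a biequivalence $\CAT\CK\sim\CAT_{\CR}\CD$.
\item[iii.] The word $r^*g_*$ is split for all $r\in\CR$ and $g$ in $\CD$.
\end{itemize}
Any $\CK$ as in (ii) is biequivalent to $\CW$ under $\CD$.
\end{theorem}
\begin{proof}
By Theorem~\ref{classify}, (i) says that every object of $\CAT\CW$ is exact. This is equivalent to (iii) by Lemma~\ref{exact} and Proposition~\ref{splitprop}. Clearly (i) implies (ii). Assume (ii). By the Yoneda lemma, $\CK(-,U)$ restricts to the free $\CR$-cocomplete object on $U$. So $\CK$ is biequivalent, under $\CD$, to the full sub-bicategory of $\CAT_{\CR}\CD$ on these free objects. The same is true of $\CW$ by Proposition~\ref{free} and Theorem~\ref{classify}. Hence $\CK\sim\CW$ under $\CD$, and (i) follows.
\end{proof}

\section{Polynomials for an arbitrary pair}\label{poly}

We recall what we need from \cite{St}. For morphisms $r:A\to U$ and $q:T\to U$ of a small bicategory $\CC$, let $\Lift(q,r)$ be the category of pairs $(h:T\to A,\ rh\cong q)$. The morphism $r$ is a \emph{groupoid opfibration} when, for each functor $\CC(T,r)$, every morphism is opcartesian and opcartesian lifts exist up to isomorphism. Then $\Lift(q,r)$ is a groupoid and, for $k:T\to A$,
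\begin{equation}\label{opfib}
\CC(T,U)(rk,q)\cong\colim_{h\in\Lift(q,r)}\CC(T,A)(k,h).
\end{equation}
In a category, every morphism is a groupoid opfibration. A \emph{protocalibration} is a class of groupoid opfibrations which contains the equivalences, is closed under isomorphism and composition, and has bipullbacks along all morphisms, these being again in the class. We denote the projections from a bipullback of $l:V'\to V$ and $q:T\to V$ by $l_q:T'\to T$ and $q_l:T'\to V'$.

\emph{From now on $\CR$ is any protocalibration of $\CC$ and $\CL$ is any protocalibration of $\CC^{\mathrm{co}}$.} An object of $\CAT\CC$ is $\CR$-cocomplete just when substitution along each $r\in\CR$ has a left adjoint $\Sigma_r$ and these satisfy the Chevalley--Beck (CB) condition for bipullbacks \cite[Proposition 1.4]{St}. Dually, the bicategory $\LCAT\CC$ consists of the \emph{$\CL$-complete} objects, which have right adjoints $\Pi_l$ satisfying CB, and the morphisms preserving them.

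Put $\CD={}_{\CL}\mathrm{Spn}\,\CC$. Its morphisms are spans $T\xla{u}S\xra{v}U$ with $u\in\CL$. A 2-morphism $(u,v)\Ra(u',v')$ is an isomorphism class of triples $(w:S'\to S,\ uw\cong u',\ vw\Ra v')$. We regard $\CC$ as contained in $\CD$ via $v\mapsto(1,v)$. Each $l\in\CL$ has a left adjoint $l^\dagger=(l,1)$ in $\CD$, and
\[
(u,v)\cong vu^\dagger,\qquad l^\dagger q\cong q_l\,l_q^\dagger .
\]
Restriction is a biequivalence $\CAT\CD\sim\LCAT\CC$ under which $xl^\dagger=\Pi_lx$ \cite[Proposition 3.2]{St}. We treat it as an identification. All modules below are over $\CD$.

\begin{definition}\label{dist}
Put $\LCATR\CC=\CAT_{\CR}\CD$ and call its objects \emph{distributive}. Put
\[
\LPlyR\CC=(\mathrm{Wrd}_{\CR}\CD)^{\op}.
\]
In this bicategory write $\Delta_f$, $\Pi_l$, $\Sigma_r$ for $f_*$, $l^\dagger_*$, $r^*$, where $f$ is in $\CC$, $l\in\CL$ and $r\in\CR$.
\end{definition}

For a compatible pair, $\LCATR\CC$ is the bicategory so denoted in \cite[Section 4]{St}. We now calculate the relevant modules.

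Given $l:V'\to V$ in $\CL$ and $r:A\to V'$ in $\CR$, a \emph{dependent product} of $r$ along $l$ is a groupoid opfibration $b:B\to V$ with an object $e\in\Lift(b_l,r)$ having the following property. For each $q:T\to V$, bipullback along $l$ followed by composition with $e$ is an equivalence $\Lift(q,b)\simeq\Lift(q_l,r)$. If $\CC$ is a category, this says that $b$ represents the presheaf
\[
\mathbb B_{l,r}:q\mapsto\Lift(q_l,r)
\]
on $\CC_{/V}$.

\begin{lemma}\label{calc}
Let $\X\in\CAT\CD$.
\begin{itemize}
\item[a.] Every module $z_*q^*:V\to\X$ is isomorphic to one with $q$ in $\CC$. So a map of modules $V\to\X$ is invertible if its components at all $(z,q)$ with $q$ in $\CC$ are.
\item[b.] For a groupoid opfibration $r:A\to U$ of $\CC$, and $q:T\to U$ in $\CC$,
\[
(x_*r^*)_T(z,q)\cong\colim_{h\in\Lift(q,r)}\X T(z,xh).
\]
\item[c.] For $l:V'\to V$ in $\CL$, $r:A\to V'$ in $\CR$, and $q:T\to V$ in $\CC$,
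\[
(r^*l^\dagger_*)_T(p,q)\cong\colim_{s\in\Lift(q_l,r)}\CD(T,A)(p,s\,l_q^\dagger).
\]
\item[d.] If a groupoid opfibration $r$ has a bipullback along $f$ in $\CC$ then $r^*f_*\cong(f_r)_*(r_f)^*$. If $(b,e)$ is a dependent product of $r$ along $l$ then $r^*l^\dagger_*\cong(e\,l_b^\dagger)_*b^*$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) From $u^\dagger\dashv u$ we obtain $(u^\dagger)^*\cong u_*$, so $z_*(vu^\dagger)^*\cong(zu)_*v^*$. Now use M3.

(b) Let $p=(u,v):T\to A$. By the description of the 2-morphisms of $\CD$, and by \eqref{opfib},
\[
\CD(T,U)(rp,q)\cong\colim_{w\in\Lift(1,u)}\CC(T,U)(rvw,q)\cong\colim_{h\in\Lift(q,r)}\CD(T,A)(p,h).
\]
The inverse is induced by composition with $r$, so it is natural in $p$. Multiply by $\X T(z,xp)$ and take the coend over $p$.

(c) The left side is the set of 2-morphisms $rp\Ra l^\dagger q\cong q_l\,l_q^\dagger$. These transpose to 2-morphisms $rp\,l_q\Ra q_l$. Apply the formula just displayed, and transpose back.

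(d) The invertible 2-morphisms $rf_r\cong fr_f$ and $re\,l_b^\dagger\cong l^\dagger b$ have mates going from right to left in the two claimed isomorphisms. Evaluate these at $(p,q)$ with $q$ in $\CC$. By (b) and (c), we get the maps of colimits induced by $\Lift(q,r_f)\simeq\Lift(fq,r)$ and $\Lift(q,b)\simeq\Lift(q_l,r)$. Now use (a).
\end{proof}

\begin{proposition}\label{unpack}
An $\CL$-complete $\X$ is distributive if and only if it is $\CR$-cocomplete over $\CC$ and the canonical function
\begin{equation}\label{exp}
\X V(\Pi_l\Sigma_rx,y)\to\hom(x_*r^*l^\dagger_*,y_*)
\end{equation}
is bijective for all $l:V'\to V$ in $\CL$, $r:A\to V'$ in $\CR$, $x\in\X A$ and $y\in\X V$. The morphisms of $\LCATR\CC$ are those preserving all $\Pi_l$ and $\Sigma_r$.

If a dependent product $(b,e)$ exists, the codomain of \eqref{exp} is $\X B(\Pi_{l_b}(xe),yb)$. If $\CC$ is a category, it is in any case the set of natural families of morphisms $\Pi_{l_q}(xs)\to yq$ indexed by the elements $(q,s)$ of $\mathbb B_{l,r}$.
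\end{proposition}
\begin{proof}
A map $x_*r^*\to c_*$ is final when it satisfies one condition for each $g=fl^\dagger$ in $\CD$. By Lemma~\ref{calc}(d), the conditions with $l=1$ say that $c=\Sigma_rx$ and that CB holds. Granted these, the condition at $fl^\dagger$ is \eqref{exp} for $l$, $r_f$ and $xf_r$. The colimits are thus given by the functors $\Sigma_r$, which identifies the morphisms.

The statement about $(b,e)$ follows from Lemma~\ref{calc}(d) and M3. If $\CC$ is a category, parts (a)--(c) of that lemma show that $r^*l^\dagger_*$ is the colimit of the modules $(s\,l_q^\dagger)_*q^*$ over the category of elements of $\mathbb B_{l,r}$. This gives the last statement.
\end{proof}

So when $b\in\CR$, condition \eqref{exp} is Tambara's formula $\Pi_l\Sigma_r\cong\Sigma_b\Pi_{l_b}\Delta_e$. We can now state the main theorem.

\begin{theorem}\label{main}
Let $\CC$ be a small bicategory, $\CR$ any protocalibration of $\CC$, and $\CL$ any protocalibration of $\CC^{\mathrm{co}}$. The inclusion $\LCATR\CC\to\LCAT\CC$ is pseudomonadic, and restriction is a biequivalence
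\[
\{\text{exact pseudofunctors }\LPlyR\CC\to\Cat\}\ \sim\ \LCATR\CC .
\]
Moreover, the following conditions are equivalent.
\begin{itemize}
\item[i.] Restriction is a biequivalence $\Ps(\LPlyR\CC,\Cat)\sim\LCATR\CC$.
\item[ii.] Restriction along some identity-on-objects pseudofunctor $\CC\to\CK$ is a biequivalence $\CAT\CK\sim\LCATR\CC$.
\item[iii.] The word $\Pi_l\Sigma_r$ is split for all composable $r\in\CR$ and $l\in\CL$.
\end{itemize}
Any $\CK$ as in (ii) is biequivalent to $(\LPlyR\CC)^{\op}$ under $\CC$.
\end{theorem}
\begin{proof}
The first assertions are Proposition~\ref{free} and Theorem~\ref{classify} for $\CD$. For $g=fl^\dagger$ we have $r^*g_*\cong(f_r)_*(r_f)^*l^\dagger_*$. So (iii) is equivalent to condition (iii) of Theorem~\ref{criterion}, and hence to (i). Clearly (i) implies (ii).

The object $\CD(-,U)$ is the free $\CL$-complete object on $\CC(-,U)$. So $\widehat U$ is the free distributive object on $\CC(-,U)$. Under (ii), the restriction of $\CK(-,U)$ has the same universal property. As in the proof of Theorem~\ref{criterion}, this gives the last sentence, and with it (i).
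\end{proof}

\begin{corollary}\label{target}
Let $\CK$ be any bicategory. Restriction is a biequivalence between
\begin{itemize}
\item the pseudofunctors $F:\LPlyR\CC\to\CK$ with every $\CK(k,F-)$ exact, and
\item the pseudofunctors $\X:\CC^{\op}\to\CK$ for which $k\mapsto\CK(k,\X-)$ defines a pseudofunctor $\CK^{\op}\to\LCATR\CC$, with those morphisms that are representably in $\LCATR\CC$.
\end{itemize}
Under the equivalent conditions of Theorem~\ref{main}, every $F$ qualifies.
\end{corollary}
\begin{proof}
Enlarge the universe so that $\CK$ is small, and apply $\Ps(\CK^{\op},-)$ to the biequivalence of Theorem~\ref{main}. On both sides keep only the objects whose value at each $U\in\CC$ is representable as a pseudofunctor on $\CK$. The Yoneda lemma gives the result.
\end{proof}

The splitting condition has a concrete consequence when $\CC$ is a category. For a module $N:V\to U$, define a presheaf on $\CC_{/V}$ by $|N|(q)=\colim_pN_T(p,q)$. By Lemma~\ref{calc}(b) and (c),
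\begin{equation}\label{index}
|a_*b^*|\cong\CC_{/V}(-,b)\quad(b\text{ in }\CC),\qquad|r^*l^\dagger_*|\cong\mathbb B_{l,r}.
\end{equation}

\begin{corollary}
If $\CC$ is a category in which idempotents split, the conditions of Theorem~\ref{main} force the dependent product of each $r\in\CR$ along each composable $l\in\CL$ to exist.
\end{corollary}
\begin{proof}
A split word is a retract of some $p_*q^*$, where we can take $q$ in $\CC$ by Lemma~\ref{calc}(a). By \eqref{index}, $\mathbb B_{l,r}$ is then a retract of a representable.
\end{proof}

\section{When there is a distributive law}\label{lawsec}

Write $\overrightarrow\X$ for the $\CR$-cocompletion and $\overleftarrow\X$ for the $\CL$-completion of $\X\in\CAT\CC$. By \cite[Section 2]{St}, an object of $\overrightarrow\X U$ is a pair $(r:A\to U,\ x\in\X A)$ with $r\in\CR$. A morphism $(q,z)\to(r,x)$ is an isomorphism class of triples $(h,\ rh\cong q,\ z\to xh)$. Also, $\overleftarrow U$ is the restriction of $\CD(-,U)$. A pseudodistributive law of $\overleftarrow{(-)}$ over $\overrightarrow{(-)}$ amounts to a lifting of the pseudomonad $\overrightarrow{(-)}$ to $\LCAT\CC$, and the pseudo-algebras for the lifting are those for the composite pseudomonad \cite{Ma99,CHP}.

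\begin{definition}
The pair $(\CL,\CR)$ is \emph{weakly compatible} when each $r\in\CR$ has a dependent product $b\in\CR$ along each composable $l\in\CL$.
\end{definition}

For a category this is the hypothesis used by Elmanto--Haugseng \cite{EH}. It requires neither that $\CL\subseteq\CR$ nor that the morphisms of $\CL$ be powerful.

\begin{theorem}\label{law}
The following conditions are equivalent.
\begin{itemize}
\item[i.] There is a pseudodistributive law of $\overleftarrow{(-)}$ over $\overrightarrow{(-)}$.
\item[ii.] The $\CR$-cocompletion of $\overleftarrow U$ is $\CL$-complete for each $U\in\CC$.
\item[iii.] Every word is isomorphic to a polynomial $\Sigma_t\Pi_n\Delta_s$ with $n\in\CL$ and $t\in\CR$.
\end{itemize}
They hold if $(\CL,\CR)$ is weakly compatible; if $\CC$ is a category, they hold only then. When they hold, the distributive objects are the pseudo-algebras for the composite pseudomonad, and
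$\Ps(\LPlyR\CC,\Cat)\sim\LCATR\CC$.
\end{theorem}
\begin{proof}
By Proposition~\ref{unpack}, restriction $\CAT\CD\to\CAT\CC$ carries $\CAT_{\CR}\CD$ into $\CAT_{\CR}\CC$. The mate of this commutative square of forgetful pseudofunctors is a morphism of pseudomonads. Its component at an $\CL$-complete $\X$ is the $\CR$-cocontinuous extension of $\eta$, namely
\[
\gamma:\overrightarrow\X\to\widehat\X,\qquad(r,x)\mapsto x_*r^*.
\]
By M3 and Lemma~\ref{calc}(b), $\gamma$ is fully faithful.

Condition (iii) says that every word has the form $a_*t^*$ with $a$ in $\CD$ and $t\in\CR$. Then $\gamma$ is an equivalence, so $\widehat{(-)}$ is a lifting of $\overrightarrow{(-)}$. This gives (i) and the statement about pseudo-algebras. Also every word is split, so Theorem~\ref{main} gives the biequivalence. Clearly (i) implies (ii).

Assume (ii). Let $\Y\subseteq\widehat U$ be the essential image of $\gamma$ for $\X=\CD(-,U)$. It contains every $p_*$ with $p$ in $\CD$, and it is closed under right composition with $f_*$ for $f$ in $\CC$ and with $r^*$ for $r\in\CR$. To prove (iii) we must show that it is closed under right composition with $l^\dagger_*$.

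Take $l:V'\to V$ in $\CL$ and $N\in\Y V'$. Let $N'\in\Y V$ be the value at $N$ of the right adjoint provided by (ii). The counit $N'l_*\to N$ transposes to a map $N'\to Nl^\dagger_*$. For $q:T\to V$ in $\CC$ and $p:T\to U$ in $\CD$, its component at $(p,q)$ is the composite
\[
\hom(p_*,N'q_*)\cong\hom\bigl((p\,l_q)_*,N(q_l)_*\bigr)\cong\hom(p_*,Nl^\dagger_*q_*),
\]
where the bijections come from CB in $\Y$ and in $\widehat U$. By Lemma~\ref{calc}(a) the map is invertible, which proves (iii).

If the pair is weakly compatible, Lemma~\ref{calc}(d) moves every $t^*$ to the right end of a word, giving (iii). If $\CC$ is a category and (iii) holds, then $r^*l^\dagger_*\cong a_*b^*$ with $b\in\CR$. By \eqref{index}, $b$ represents $\mathbb B_{l,r}$.
\end{proof}

\begin{remark}\label{agree}
By Lemma~\ref{calc}(b), a map $a_*t^*\to a'_*t'^*$ is an isomorphism class of triples $(h,\ t'h\cong t,\ a\Ra a'h)$. Over a category these are the usual morphisms of polynomials. For a compatible pair, the last sentence of Theorem~\ref{main} shows that our $\LPlyR\CC$ is biequivalent to Street's. For a locally cartesian closed category with all morphisms, Corollary~\ref{target} gives a form of Walker's universal property \cite{Wa}.
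\end{remark}

\begin{example}
Let $\CC$ be the 2-category of small categories, $\CL$ the groupoid fibrations and $\CR$ the groupoid opfibrations. Regard $r\in\CR$ as a groupoid-valued pseudofunctor. Its bicategorical right Kan extension along $l\in\CL$ is calculated by limits over the fibres of $l$, so it commutes with bipullback and provides a dependent product in $\CR$. Thus Theorem~\ref{law} applies, although $\CC$ has non-invertible 2-morphisms and $\CL\not\subseteq\CR$.
\end{example}

\section{Objective Tambara functors}\label{tambara}

Let $\CC=\CE$ be a lextensive category. Suppose $\CL$ and $\CR$ are closed under finite coproducts, in the sense that they contain the coprojections and codiagonals and are closed under $+$. The finite coproducts of $\CE$ are then bicoproducts in $\CD$ \cite[Proposition 6.6]{St}.

\begin{definition}
An \emph{objective $(\CL,\CR)$-Tambara functor} is a distributive pseudofunctor $\CE^{\op}\to\Cat$ which preserves finite products. These form a full sub-bicategory $\Tmb\CE$ of $\LCATR\CE$.
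\end{definition}

\begin{proposition}\label{fp}
If an $\CL$-complete $\X$ preserves finite products, so does $\widehat\X$. Consequently $\Tmb\CE$ is pseudomonadic over the $\CL$-complete finite-product-preserving pseudofunctors. Also, $\LPlyR\CE$ has finite products given by the coproducts of $\CE$, and $\Tmb\CE$ is biequivalent to the bicategory of exact finite-product-preserving pseudofunctors $\LPlyR\CE\to\Cat$.
\end{proposition}
\begin{proof}
Let $i$ and $j$ denote the coprojections of any binary coproduct. Two words $M_1$ and $M_2$ can be padded with identities to the same shape and then added letter by letter. By extensivity and Lemma~\ref{calc}(d), the sum satisfies $(M_1+M_2)i_*\cong i_*M_1$ and $(M_1+M_2)j_*\cong j_*M_2$. It follows that $\widehat\X(V_1+V_2)\to\widehat\X V_1\times\widehat\X V_2$ is essentially surjective.

Every module $N'$ in $\widehat\X$ satisfies
\begin{equation}\label{additive}
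N'_{T_1+T_2}(z,q)\cong N'_{T_1}(zi,qi)\times N'_{T_2}(zj,qj),\qquad N'_0(z,q)\cong1.
\end{equation}
Indeed, this holds for $f_*$ and $f^*$ whenever $f$ is a morphism between finite-product-preserving objects, and it passes to composites by the coend formula. We claim that, for every module $N:V_1+V_2\to\X$, the function
\[
\hom(N,N')\to\hom(Ni_*,N'i_*)\times\hom(Nj_*,N'j_*)
\]
is bijective. Both sides take colimits in $N$ to limits, so we may take $N=z_*q^*$ with $q$ in $\CE$. Then $q=q_1+q_2$ by extensivity, and Lemma~\ref{calc}(d) reduces the claim to \eqref{additive}. In the same way all hom-sets of the non-empty category $\widehat\X0$ are singletons. So $\widehat\X$ preserves finite products.

The case $\X=\CD(-,U)$ gives the products in $\LPlyR\CE$. The remaining statements follow by restricting Theorem~\ref{main}.
\end{proof}

\section{The exact range for a finite group}\label{groupsec}

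Let $\CE$ be the category of finite $G$-sets for a finite group $G$. Let $\CL$ and $\CR$ be any \emph{indexing categories}, that is, protocalibrations closed under finite coproducts. The finite composites of morphisms in $\CL\cup\CR$ form an indexing category $\CL\vee\CR$. We abbreviate $\LPlyR\CE$ to $\Ply$ and write composites in that bicategory.

The pair $(\CL,\CE)$ is compatible, and by construction $\Ply$ is locally full in ${}_{\CL}\Ply_{\CE}\CE$. By Remark~\ref{agree} we may use the ordinary calculus of polynomials there. So every word $M:U\to V$ has the form $\Sigma_tM^\circ$ with $M^\circ=\Pi_n\Delta_s$ and $n\in\CL$. Call $t:B\to V$ the \emph{index} of $M$; it is the value of the polynomial functor at the terminal object.

Although $\Sigma_t$ need not be a word, $M^\circ$ is one, and the unit $\iota:M^\circ\Ra\Delta_tM$ lies in $\Ply$. By M3, a pseudofunctor $F:\Ply\to\Cat$ is exact at $M$ just when all the functions
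\begin{equation}\label{Gexact}
FV(Mx,y)\to FB(M^\circ x,\Delta_ty),\qquad\psi\mapsto\Delta_t\psi\circ\iota,
\end{equation}
are bijective. Finite sums and products of parallel words are words, being formed by $\Sigma$ and $\Pi$ along codiagonals and maps out of $0$. If $F$ preserves finite products, it takes them to sums and products in $FV$.

\begin{lemma}\label{join}
The pair $(\CL,\CL\vee\CR)$ is compatible if and only if the index of every word lies in $\CL\vee\CR$.
\end{lemma}
\begin{proof}
Indices are generated from identities by pullback, $\Sigma_r$ and $\Pi_l$. This proves ``only if''.

For the converse, we first show that each $j\in\CL\vee\CR$ embeds over its codomain in an index. Use induction on the length of $j$ as a composite. If $j'$ embeds in an index $t'$ then $rj'$ embeds in the index $\Sigma_rt'$. Also $lj'$ embeds in $\Sigma_lt'$, which embeds in the index $\Pi_l(t'+1)$: send $\beta$ to the section with value $\beta$ at $t'\beta$ and the added point elsewhere.

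Now $\Pi_l$ preserves monomorphisms, so $\Pi_lj$ embeds in an index. Monomorphisms are coprojections and hence lie in $\CR$. So $\Pi_lj\in\CL\vee\CR$ if all indices lie there.
\end{proof}

\begin{theorem}\label{group}
For any indexing categories $\CL$ and $\CR$, the following conditions are equivalent.
\begin{itemize}
\item[i.] The pair $(\CL,\CL\vee\CR)$ is compatible.
\item[ii.] Every finite-product-preserving pseudofunctor $\LPlyR\CE\to\Cat$ is exact, so that these pseudofunctors are precisely the objective $(\CL,\CR)$-Tambara functors.
\item[iii.] For some identity-on-objects pseudofunctor $\CE\to\CK$ preserving finite bicoproducts, restriction is a biequivalence from the finite-product-preserving pseudofunctors $\CK^{\op}\to\Cat$ to $\Tmb\CE$.
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition~\ref{fp}, (ii) implies (iii). That proposition also shows that $\widehat U$ is the free objective Tambara functor on $U$. Under (iii) so is $\CK(-,U)$, whence $\CK^{\op}\sim\Ply$ under $\CE^{\op}$ as in Theorem~\ref{criterion}. This gives (ii).

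For the rest we use the following notation. Given an orbit $V=G/H$, let $l:S\to V$ be the sum of representatives of all the non-invertible morphisms in $\CL$ from orbits to $V$. Define $r:T\to V$ in the same way from $\CR$. Then $l\in\CL$ and $r\in\CR$, and the stabilizers in $S+T$ have order less than $|H|$.

\medskip\noindent
\emph{(i) implies (ii).} Let $F$ preserve finite products. Exactness at a word $M:U\to V$ can be checked over each orbit of $V$. So take $V=G/H$, and assume inductively that all such $F$ are exact at words whose codomains have stabilizers of smaller order.

By Lemma~\ref{join}, the index $t$ lies in $\CL\vee\CR$. On each orbit of $B$, factor $t$ into morphisms of $\CL\cup\CR$ between orbits and look at the last non-invertible factor, if there is one. This gives a decomposition $B=B_0+B_1+B_2$ in which every orbit of $B_0$ maps isomorphically to $V$, and there are maps $\tau:B_1\to T$ and $\sigma:B_2\to S$ over $V$. The summand $M_0$ of $M$ indexed by $B_0$ is a word.

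Consider the two words $U+V\to V$ given, in variables $x$ and $y$, by
\[
Z=Mx\times\Pi_l\Delta_ly,\qquad Z'=M_0x+\Sigma_r\Delta_rMx+y.
\]
As a polynomial, $Z\cong\Sigma_t(M^\circ x\times\Delta_t\Pi_l\Delta_ly)$. So we can define $\zeta:Z\Ra Z'$ by giving its transpose
\[
\Delta_t\zeta\circ(\iota\times1):M^\circ x\times\Delta_t\Pi_l\Delta_ly\to\Delta_tZ'
\]
over each $B_i$. It is the appropriate coprojection composed with the following.
\begin{itemize}
\item Over $B_0$: the first projection, then the unit $M^\circ x\to\Delta_tM_0x$.
\item Over $B_1$: the first projection, then the units
\[
M^\circ x\to\Delta_\tau\Delta_rMx\to\Delta_\tau\Delta_r\Sigma_r\Delta_rMx.
\]
\item Over $B_2$: the second projection, then the counit $\Delta_\sigma\Delta_l\Pi_l\Delta_ly\to\Delta_\sigma\Delta_ly$.
\end{itemize}
By local fullness, $\zeta$ and these descriptions of its transpose lie in $\Ply$. So we may apply $F$ to them.

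Now take $x\in FU$, $y\in FV$ and $\phi:M^\circ x\to\Delta_ty$. The restriction of $\phi$ to $B_0$ transposes to $\phi_0:M_0x\to y$. By induction, its pullbacks to $B\times_VT$ and $B\times_VS$ are induced by unique morphisms $\Delta_rMx\to\Delta_ry$ and $\Delta_lMx\to\Delta_ly$. Let
\[
\phi_1:\Sigma_r\Delta_rMx\to y,\qquad\phi_2:Mx\to\Pi_l\Delta_ly
\]
be their transposes, and put
\[
\psi=\bigl(Mx\xra{(1,\phi_2)}Z(x,y)\xra{\ \zeta\ }Z'(x,y)\xra{[\phi_0,\phi_1,1]}y\bigr).
\]
We have $\Delta_t(1,\phi_2)\circ\iota=(\iota\times1)\circ(1,\Delta_t\phi_2\circ\iota)$, so $\Delta_t\psi\circ\iota$ can be read off from the transpose of $\zeta$. Over $B_0$ it is the transpose of $\phi_0$. Over $B_1$ it is the pullback of $\phi$ to $B\times_VT$, restricted along the graph of $\tau$. Over $B_2$ it is the pullback of $\phi$ to $B\times_VS$, restricted along the graph of $\sigma$. In each case it equals $\phi$. So \eqref{Gexact} is surjective.

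For injectivity, note that the construction $\phi\mapsto\psi$ is natural in $y$. So if $\phi=\Delta_t\psi_0\circ\iota$ then $\psi=\psi_0\circ\omega_x$, where $\omega_x:Mx\to Mx$ is the result of applying the construction to $\iota$. In that application the two morphisms provided by induction are identities. Hence $\omega_x$ is the component of a 2-morphism $\omega:M\Ra M$ of $\Ply$ which is independent of $F$ and $x$. The preceding paragraph, applied to $F=\Ply(U,-)$ and $x=1_U$, gives $\Delta_t\omega\circ\iota=\iota$. As $\Sigma_t\dashv\Delta_t$ in ${}_{\CL}\Ply_{\CE}\CE$, we get $\omega=1$. Thus $\psi=\psi_0$, and \eqref{Gexact} is injective.

\medskip\noindent
\emph{(ii) implies (i).} Suppose (i) fails. By Lemma~\ref{join} there is a word $M$ with codomain an orbit $V=G/H$ and index $t:B\to V$ outside $\CL\vee\CR$. Choose one with $|H|$ least, and an orbit $\beta:O\hookrightarrow B$ with $t\beta\notin\CL\vee\CR$. Then $t\beta$ is not invertible.

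Nor does $t\beta$ factor through $S+T\to V$. For, suppose it factors through an orbit $V'$ of $S+T$. Then $O$ is an orbit of $B\times_VV'$, which indexes a word with codomain $V'$. By minimality $O\to V'$ lies in $\CL\vee\CR$, and so $t\beta$ does too.

Let $\CT$ be the topos of presheaves of finite sets on the orbit category of $G$. The embedding $\CE\to\CT$ preserves finite limits, finite coproducts and dependent products. So the polynomial functors of $\CT$ make $F_0X=\CT_{/X\times V}$ a finite-product-preserving pseudofunctor on $\Ply$.

Call a map $a:O'\to X\times V$ from an orbit a \emph{test} when its second component is invertible or factors through $S+T\to V$. Call two parallel morphisms of $F_0X$ \emph{congruent} when they have the same pullback along every test.

Each $\Delta_f$ clearly preserves this congruence. Suppose $f:X\to Y$ lies in $\CL\cup\CR$ and $O'\to Y\times V$ is a test. Then each orbit of $O'\times_YX$ is a test for $X$. This is immediate if $O'\to V$ factors through $S+T$; if $O'\cong V$, it holds because the orbit maps to $V$ by a morphism of $\CL\cup\CR$. By CB and extensivity, every $\Sigma_f$ with $f\in\CR$ and every $\Pi_f$ with $f\in\CL$ therefore preserves the congruence. So all words do, and the quotient categories $FX$ form a pseudofunctor $F:\Ply\to\Cat$. It preserves finite products, since a test for a coproduct lands in one summand.

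We show that $F$ is not exact at $M$. Let $x$ be terminal in $F_0U$, so that $Mx$ is $B\times V$ over $V\times V$. Let $C\subseteq B\times V$ be the union in $\CT$ of the images of all tests for $B$. Let
\[
\psi_1,\psi_2:B\times V\to y=(B\times V)+_C(B\times V)
\]
be the two coprojections into the pushout. They agree on $C$, so $\Delta_t\psi_1\circ\iota$ and $\Delta_t\psi_2\circ\iota$ are congruent.

However, $(\beta,t\beta):O\to B\times V$ does not factor through a test $O'$. If it did, then either $t\beta$ would factor through $S+T$, or the injection $\beta$ would factor through the non-injective map $t\beta$. So $\psi_1$ and $\psi_2$ differ at this element. The element lies over the diagonal $V\to V\times V$, which is a test. Hence $\psi_1$ and $\psi_2$ are not congruent, and \eqref{Gexact} is not injective for $F$.
\end{proof}

\begin{example}
Write $K\to H$ for the projection $G/K\to G/H$. By Chan \cite{Ch}, a pair $\CL\subseteq\CR$ of indexing categories is compatible just when, for all $K,K'\le H$ with $K\to H$ in $\CL$ and $K\cap K'\to K$ in $\CR$, we have $K'\to H$ in $\CR$.

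Let $G$ be cyclic of order $p^2$. There are five indexing categories, and 12 of the 25 pairs are compatible \cite{HML}. By Chan's criterion, condition (i) of Theorem~\ref{group} fails just when $1\to G$ lies in $\CL$ and $C_p\to G$ lies in neither $\CL$ nor $\CR$. This leaves one choice of $\CL$ and three of $\CR$. So Street's description of objective Tambara functors as finite-product-preserving pseudofunctors extends to exactly 22 pairs, although the distributive law exists for only 12. For the remaining three pairs there are inexact pseudofunctors, so by Theorem~\ref{main} the biequivalence \eqref{street} fails for every choice of bicategory under $\CE^{\op}$ with the same objects.
\end{example}

\begin{remark}
The proof of Theorem~\ref{group} uses induction on subgroups. Over a general lextensive category, Proposition~\ref{fp} holds for all pairs, but we do not determine when preservation of finite products alone implies exactness.
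\end{remark}

\begin{thebibliography}{99}
\bibitem{BH} A.~J. Blumberg and M.~A. Hill, Bi-incomplete Tambara functors, arXiv:2104.10521.
\bibitem{BG} M. Buckley and R. Garner, Composing double categories, arXiv:2610.41551.
\bibitem{Ch} D. Chan, Bi-incomplete Tambara functors as $\mathcal O$-commutative monoids, arXiv:2208.05555.
\bibitem{CHP} E. Cheng, M. Hyland and J. Power, Pseudo-distributive laws, \emph{Electron. Notes Theor. Comput. Sci.} 83 (2003).
\bibitem{CLL} B. Cnossen, T. Lenz and S. Linskens, Universality of span 2-categories and the construction of 6-functor formalisms, arXiv preprint (2025).
\bibitem{EH} E. Elmanto and R. Haugseng, On distributivity in higher algebra I: the universal property of bispans, arXiv:2010.15722.
\bibitem{GK} N. Gambino and J. Kock, Polynomial functors and polynomial monads, \emph{Math. Proc. Cambridge Philos. Soc.} 154 (2013).
\bibitem{vG} T. von Glehn, Polynomials, fibrations and distributive laws, \emph{Theory Appl. Categ.} 33 (2018).
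\bibitem{HML} M.~A. Hill, J. Meng and N. Li, Counting compatible indexing systems for $C_{p^n}$, arXiv:2212.11250.
\bibitem{Ke} G.~M. Kelly, \emph{Basic Concepts of Enriched Category Theory}, Cambridge University Press (1982).
\bibitem{Ko} A. Kock, Monads for which structures are adjoint to units, \emph{J. Pure Appl. Algebra} 104 (1995).
\bibitem{Ma97} F. Marmolejo, Doctrines whose structure forms a fully faithful adjoint string, \emph{Theory Appl. Categ.} 3 (1997).
\bibitem{Ma99} F. Marmolejo, Distributive laws for pseudomonads, \emph{Theory Appl. Categ.} 5 (1999).
\bibitem{St83} R. Street, Absolute colimits in enriched categories, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 24 (1983).
\bibitem{St20} R. Street, Polynomials as spans, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 61 (2020).
\bibitem{St} R. Street, Objective Mackey and Tambara functors via parametrized categories, arXiv preprint (March 2025).
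\bibitem{Ta} D. Tambara, On multiplicative transfer, \emph{Comm. Algebra} 21 (1993).
\bibitem{Wa} C. Walker, Universal properties of bicategories of polynomials, \emph{J. Pure Appl. Algebra} 223 (2019); arXiv:1806.10477.
\bibitem{Wo} R.~J. Wood, Abstract proarrows I, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 23 (1982).
\end{thebibliography}

\end{document}
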